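\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Dir}{\mathcal D}
\newcommand{\Cp}{C^{+}}
\newcommand{\thetab}{\theta_{\mathrm b}}
\newcommand{\zero}{\mathbf 0}

\title{A short proof of two-neighbor lattice percolation\\
in all dimensions $d\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let each vertex of $\Z^d$ send arrows to two of its neighbors, chosen at
random. Liu, Xiang and Zou proved, by removing one dimension at a time, that for
every $d\ge3$ the percolation probability of this model is at least that of
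Bernoulli bond percolation on $\Z^2$ with parameter $11/20$. In this paper we
give a short proof of their theorem. It projects onto the plane once, and rests
on the fact that a tree on $n$ vertices uses only $n-1$ of their $2n$ arrows.
\end{abstract}

\section{The model and the result}\label{sec:model}

Let $\Dir_d=\{\pm e_1,\dots,\pm e_d\}$ be the set of unit vectors of $\Z^d$, and
let $1\le k\le 2d$. Take independent random sets $(S_x)_{x\in\Z^d}$, each uniform
among the $k$-element subsets of $\Dir_d$. The \emph{$k$-neighbor graph} has an
arrow $x\to x+v$ exactly when $v\in S_x$. Jahnel, K\"oppl, Lodewijks and
T\'obi\'as (2025) \cite{JKLT} proposed it as a lattice version of the continuum
model of H\"aggstr\"om and Meester (1996) \cite{HM}. Paths of length zero are
allowed throughout. Write $\Cp(\zero)$ for the set of endpoints of directed paths
from the origin, and
\[
  \theta^{+}(k,d)=\PP\bigl(|\Cp(\zero)|=\infty\bigr).
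\]

Conjecture 3.1 of \cite{JKLT} asserts that $\theta^{+}(2,d)>0$ for all $d\ge1$.
For $d=1$ every arrow is present. Coupier, Henry, Jahnel and K\"oppl (2026)
\cite{CHJK} settled $d=2$, and B\"aumler, Jahnel, K\"oppl, Lodewijks, Reeves and
T\'obi\'as (2026) \cite[Corollary 3.7]{BJKLRT} settled all large $d$. Liu, Xiang
and Zou (2026) \cite{LXZ} completed the proof of the conjecture with the theorem
below.

Denote by $\thetab(p,2)$ the probability that the origin lies in an infinite open
cluster when the undirected edges of $\Z^2$ are open independently with
probability $p$. By the theorem of Kesten (1980) \cite{Kesten},
\begin{equation}\label{eq:kesten}
  \thetab(p,2)>0\quad\text{for all }p>1/2.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{LXZ}}]\label{thm:main}
In every dimension $d\ge3$,
\[
  \theta^{+}(2,d)\ge\thetab(11/20,2)>0.
\]
\end{theorem}

Our contribution is a simpler proof. The argument of \cite{LXZ} descends from
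$\Z^d$ to $\Z^2$ in $d-2$ steps, each of which acts by a nonlinear map on a
sequence of avoidance probabilities. The iterates are controlled through the
monotonicity of that map, a polynomial inequality in two variables, and separate
bounds for the last two terms of the sequence. We replace this analysis by a
count of arrows (Lemmas \ref{lem:product} and \ref{lem:weight}). In addition, one
finite induction (Lemma \ref{lem:compare}) does the work of the first-entrance
coupling of \cite{LXZ} and of the two results quoted there from \cite{BJKLRT}.
The only result we use without proof is \eqref{eq:kesten}.

The idea of studying the exit directions of a fiber through their avoidance
probabilities is taken from \cite{LXZ}. Comparison of percolation models by such
probabilities goes back to McDiarmid (1981) \cite{McD} and Kuulasmaa (1982)
\cite{Kuu}. Lemma \ref{lem:compare} combines the site-by-site replacement used for
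such comparisons, as in \cite[Theorem 2.1]{BJKLRT}, with the lifting of an
exploration, as in Benjamini and Schramm (1996) \cite{BS}. Breadth-first search,
which we use inside a fiber, is a standard tool for random digraphs of fixed
out-degree; see for example \cite{ABP}.

The count is as follows. Grow a search tree inside one fiber of the projection
$\Z^d\to\Z^2$. If it stops with $n\ge3$ vertices, then $n+1$ of their arrows are
not in the tree. Given the tree, each of these is uniform among at most $n+2$
directions, and the four planar directions are always among them. So a given
planar direction is missed with probability at most
$(1-\frac1{n+2})^{n+1}<0.41$, whatever the dimension. For $n=2$ the probability
is $9/20$. For $n=1$ it is $1/2$, but this case is rare enough when $d\ge3$.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Fibers and their exit sets}

Fix $k=2$ and $d\ge3$. Let $\pi:\Z^d\to\Z^2$ keep the first two coordinates, call
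$F_y=\pi^{-1}(y)$ the \emph{fiber} over $y$, and regard $\Dir_2$ as a subset of
$\Dir_d$. For $x\in\Z^d$, let $R(x)$ be the set of vertices reached from $x$ by
directed paths that stay in the fiber of $x$. The \emph{exit set} of $x$ is
\[
  W(x)=\bigcup_{z\in R(x)}\bigl(S_z\cap\Dir_2\bigr).
\]
By translation invariance it has the same law as $W:=W(\zero)$.

\begin{lemma}[Comparison with bond percolation]\label{lem:compare}
Let $0<q<1$, and suppose that
\begin{equation}\label{eq:avoid}
  \PP(W\cap A=\varnothing)\le q^{|A|}\quad\text{for all }A\subseteq\Dir_2.
\end{equation}
Then $\theta^{+}(2,d)\ge\thetab(1-q,2)$.
\end{lemma}

\begin{proof}
Take bond percolation on $\Z^2$ with parameter $1-q$, independent of the arrows,
and fix a finite set $\Lambda\subset\Z^2$. For $U\subseteq\Lambda$, let
$K_U\subseteq\Z^2$ be the set of starting points of open paths whose last vertex
is outside $\Lambda$ and whose other vertices are in $U$. Let $L_U\subseteq\Z^d$
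be the set of starting points of directed paths whose last vertex is outside
$\pi^{-1}\Lambda$ and whose other vertices are in $\pi^{-1}U$. We show by
induction on $|U|$ that
\begin{equation}\label{eq:induction}
  \PP(X\cap L_U=\varnothing)\le\PP(\pi X\cap K_U=\varnothing)
  \quad\text{for every finite }X\subset\Z^d.
\end{equation}

If $\pi X\cap U=\varnothing$, and in particular if $U=\varnothing$, both events
just say that $\pi X\subseteq\Lambda$. Otherwise choose $x\in X$ with
$y=\pi x\in U$, and put $V=U\setminus\{y\}$. For each $v\in W(x)$, take the first
$z\in R(x)$ with $v\in S_z$, in a fixed enumeration of $\Z^d$, and add $z+v$ to
$X$. This gives a finite random set $X'$ with
\[
  \pi X'=\pi X\cup\bigl(y+W(x)\bigr).
\]
The added vertices are reached from $x$ through $F_y$, so $X$ meets $L_U$
whenever $X'$ meets $L_V$. Moreover $X'$ is determined by $(S_z)_{z\in F_y}$, and
is therefore independent of $L_V$ and of $K_V$. Put
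$A=\{v\in\Dir_2:y+v\in K_V\}$. Using the induction hypothesis given $X'$, and then
\eqref{eq:avoid} given $K_V$, we obtain
\begin{align*}
  \PP(X\cap L_U=\varnothing)
  &\le\PP(X'\cap L_V=\varnothing)
   \le\PP(\pi X'\cap K_V=\varnothing)\\
  &=\PP\bigl(\pi X\cap K_V=\varnothing,\ W(x)\cap A=\varnothing\bigr)
   \le\EE\bigl[\mathbf 1_{\{\pi X\cap K_V=\varnothing\}}\,q^{|A|}\bigr].
\end{align*}
Since $y\in\Lambda\setminus V$, the set $K_V$ does not depend on the four edges
at $y$. The last expectation is thus the probability that
$\pi X\cap K_V=\varnothing$ and all edges from $y$ to $K_V$ are closed. On this
event $K_U=K_V$: if a path in the definition of $K_U$ visited $y$, then after its
last visit it would step into $K_V$ along an open edge. This proves
\eqref{eq:induction}.

Take $U=\Lambda$ and $X=\{\zero\}$. The right side of \eqref{eq:induction} is then
the probability that the open cluster of the origin lies in $\Lambda$. Hence
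$\PP(\pi\Cp(\zero)\subseteq\Lambda)\le1-\thetab(1-q,2)$, and it remains to let
$\Lambda$ increase to $\Z^2$.
\end{proof}

\subsection{Growing a tree in one fiber}

We list the vertices $x_1,x_2,\dots$ of $R(\zero)$ by breadth-first search.
Initially the list contains only $x_1=\zero$. Step $j=1,2,\dots$ takes place if
the list has at least $j$ entries; otherwise the search stops. At the start of
step $j$, put
\[
  B_j=\Dir_2\cup\{v\in\Dir_d:\ x_j+v\text{ is already on the list}\}.
\]
Reveal \emph{only} $S_{x_j}\setminus B_j$. For each $v$ in this set, in a fixed
order, append $x_j+v$ to the list as a child of $x_j$. The result is a rooted tree
$T$ with $N\in\{1,2,\dots,\infty\}$ vertices. Set
\[
  b_j=|B_j|,\qquad s_j=|S_{x_j}\cap B_j|=2-\#\{\text{children of }x_j\}.
\]
Thus $s_j$ counts the arrows from $x_j$ that are not in $T$. The tree determines
all of $x_j$, $B_j$ and $s_j$. Define its \emph{weight} by
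\[
  Q=\prod_{j=1}^{N}\Bigl(1-\frac{s_j}{b_j}\Bigr)\ \text{ if }N<\infty,
  \qquad Q=0\ \text{ if }N=\infty.
\]

\begin{lemma}[Avoidance given the tree]\label{lem:product}
If $A\subseteq\Dir_2$ has $m\ge1$ elements, then almost surely
\[
  \PP(W\cap A=\varnothing\mid T)\le Q^m.
\]
\end{lemma}

\begin{proof}
The event that $T$ equals a given finite tree prescribes $S_{x_j}\setminus B_j$ at
each of its vertices, and nothing else. Given this event, the sets
$S_{x_j}\cap B_j$ are therefore independent, and the $j$th is uniform among the
$s_j$-element subsets of $B_j$. As $A\subseteq B_j$, the $j$th set misses $A$ with
probability
\[
  \binom{b_j-s_j}{m}\Big/\binom{b_j}{m}\le\Bigl(1-\frac{s_j}{b_j}\Bigr)^m.
\]
Multiplying over $j$ gives the claim on $\{N<\infty\}$.

For the infinite case, note that the event $\{N\ge j\}$ and the new vertex $x_j$
are determined by $S_{x_1},\dots,S_{x_{j-1}}$. Given these sets, $S_{x_j}$ contains
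a fixed element of $A$ with probability $1/d$. So
$\PP(N\ge n,\,W\cap A=\varnothing)\le(1-1/d)^n$ for all $n$, and
$\PP(N=\infty,\,W\cap A=\varnothing)=0$.
\end{proof}

\subsection{Bounds for the weight}

\begin{lemma}[Counting the unused arrows]\label{lem:weight}
We have $Q=1/2$ if $N=1$, and $Q=9/20$ if $N=2$. If $N\ge3$, then $Q\le0.41$ for
every $d\ge3$, and $Q\le0.36$ for $d=3$.
\end{lemma}

\begin{proof}
We may assume $N<\infty$. Here $b_j-4$ is the number of neighbors of $x_j$ listed
before step $j$. Thus $b_1=4$ and, since $\Z^d$ has no triangles, $b_2=5$ when
$N\ge2$. This gives $Q=1-\frac24$ for $N=1$, and $Q=(1-\frac14)(1-\frac25)$ for
$N=2$.

Let $N\ge3$. No vertex is adjacent to both $x_1$ and $x_2$, so for $j\ge3$ the
vertex $x_j$ has at most $N-2$ listed neighbors. Hence $b_j\le N+2$ for all $j$.
The tree uses $N-1$ of the $2N$ arrows, so $\sum_js_j=N+1$. By Bernoulli's
inequality, and because $(1+1/n)^n$ increases with $n$,
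\[
  Q\le\prod_{j=1}^N\Bigl(1-\frac1{b_j}\Bigr)^{s_j}
   \le\Bigl(1-\frac1{N+2}\Bigr)^{N+1}\le\Bigl(\frac45\Bigr)^4<0.41.
\]

If $d=3$, the fiber is a line and $b_j=5$ for all $j\ge2$. When the root has two
children, $T$ has two leaves and $Q\le(\frac35)^2=0.36$. When it has one child,
$s_1=s_2=1$ and $s_N=2$, so $Q\le\frac34\cdot\frac45\cdot\frac35=0.36$.
\end{proof}

\subsection{Averaging over the tree and the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:compare} and \eqref{eq:kesten}, it suffices to check
\eqref{eq:avoid} with $q=9/20=0.45$. Let $m=|A|$; the case $m=0$ is trivial.

Suppose $m\ge2$. On $\{N\ge2\}$, Lemmas \ref{lem:product} and \ref{lem:weight} give
$\PP(W\cap A=\varnothing\mid T)\le q^m$. Given $N=1$, the set $W$ is a uniform
pair from $\Dir_2$. It misses $A$ with probability $1/6<q^2$ if $m=2$, and with
probability zero if $m\ge3$. So \eqref{eq:avoid} holds.

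Suppose $m=1$. By Lemma \ref{lem:product} we need only $\EE Q\le0.45$. Put
$M=\binom{2d}{2}$. Since $b_1=4$ and $b_2=5$,
\[
  \PP(N=1)=\frac6M,\qquad
  \PP(N=2)=\frac{4(2d-4)}{M}\cdot\frac{10}{M}\le\frac{10}{M}.
\]
For $d=3$ these probabilities are $2/5$ and $16/45$, and for $d\ge4$ we have
$M\ge28$. Lemma \ref{lem:weight} now yields
\begin{align*}
  \EE Q&\le0.36+0.14\cdot\tfrac25+0.09\cdot\tfrac{16}{45}=0.448
     &&\text{if }d=3,\\
  \EE Q&\le0.41+0.09\cdot\tfrac6{28}+0.04\cdot\tfrac{10}{28}<0.444
     &&\text{if }d\ge4.
\end{align*}
Both bounds are below $0.45$, which completes the proof.
\end{proof}

\end{document}
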